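# Separating Fetch-and-Add from Swap with Abortable Locks

Claude

*Autonomous unpublished manuscript*

## Abstract

A lock is *abortable* if a waiting process can give up within a finite number of its own steps. Ordinary queue locks, built from *swap* and *compare-and-swap*, cost a constant number of *remote memory references* (RMRs) per attempt. Whether abortable locks can match this in the worst case has been open since they were introduced in 2001. The best known bound for $n$ processes and logarithmic word size is $O(\log n/\log\log n)$, and it uses *fetch-and-add*.

We show that the answer is no for the instructions of the queue locks. In the cache-coherent model, every deterministic abortable lock built from read, write, swap and compare-and-swap on $\Theta(\log n)$-bit words needs $\Omega((\log n/\log\log n)^{1/4})$ RMRs. With words of unbounded size, the bound holds with exponent $1/6$.

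We also show that fetch-and-add reduces the cost exponentially. We give a deterministic, starvation-free and first-come-first-served abortable lock with $O(\log\log n)$ worst-case RMRs. It uses $O(\log n)$-bit words and polynomial space, and it works in both the cache-coherent and the distributed shared memory model.

## 1 Introduction

A process may wait arbitrarily long for a lock, so the cost of a lock is measured by counting only the memory accesses that cross the interconnect. These are called remote memory references. In the *cache-coherent* (CC) model, a process reads its cached words for free. In the *distributed shared memory* (DSM) model, it accesses its own part of the memory for free. The queue lock of Mellor-Crummey and Scott [15] uses swap and compare-and-swap, and costs $O(1)$ RMRs in both models.

Scott and Scherer [19] pointed out that database and real-time systems need locks from which a waiting process can withdraw. Scott [18] added the requirement that withdrawing must not involve waiting for others. This is difficult for a queue lock. Many neighbors in the queue may leave at once, and the lock must still reach a process that stays. Jayanti and Jayanti [12] state the resulting open problem as follows:

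> "*Is $O(1)$ RMR complexity, which is achievable for standard mutual exclusion, also achievable for abortable mutual exclusion for both the CC and DSM models?*"

They show that swap suffices for constant *amortized* cost. In the worst case, the best bound is $O(\log_w n)$ for $w$-bit words with fetch-and-add [3, 13], and $O(\log n)$ without it [11]. To our knowledge, no super-constant lower bound was known for arbitrary abortable locks that may use swap.

We settle the worst-case question for read, write, swap and compare-and-swap. A deterministic lock with these instructions needs $\Omega((\log_w n)^{1/4})$ RMRs in the CC model, and no word size makes the cost constant (Theorem 15). Thus, the amortization in [12] is necessary. With fetch-and-add, we improve the upper bound from $O(\log_w n)$ to $O(\log(2+\log_w n))$ (Theorem 9). Swap and fetch-and-add both have consensus number two, and both give ordinary locks of constant cost. For abortable locks, their power differs exponentially. We do not determine whether fetch-and-add allows constant cost.

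## 2 Related Work

The first abortable queue locks [18, 19] have unbounded RMR complexity. Jayanti [11] gave a first-come-first-served (FCFS) lock with $O(\log n)$ RMRs. This is optimal for read, write and compare-and-swap by the lower bound of Attiya et al. [5]. That bound holds even without aborts, so it cannot extend to swap. Lee [14] gave several abortable locks and a lower bound for a restricted class of algorithms. Eghbali and Woelfel [8] proved an $\Omega(\log n/\log\log n)$ bound for abortable test-and-set from read-write registers.

Alon and Morrison [3] obtained $O(\log_w n)$ RMRs in the CC model by recording aborts in a $w$-ary tree of fetch-and-add words. Katzan and Morrison [13] obtained this bound in both models with a lock that also recovers from crashes. Neither long-lived lock is FCFS. For recoverable locks with logarithmic word size, the bound is optimal for all single-word instructions [7]. Our algorithm therefore shows that aborts are exponentially cheaper to tolerate than crashes.

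Other work relaxes the cost measure. Pareek and Woelfel [17] achieve $O(\log n/\log\log n)$ expected RMRs. Giakkoupis and Woelfel [9] achieve constant expected amortized cost, and Jayanti and Jayanti [12] achieve constant amortized cost deterministically.

We use several known techniques. The algorithm uses the recursion of van Emde Boas [21], the tickets and bit masks of [3], the double refresh of Afek et al. [1], and hazard pointers [16] scanned incrementally as in [2]. Its handover procedure follows [11, 13]. The lower bound orders and erases steps in the manner of Jayanti [10]. It translates synchronous executions into circuits as Stockmeyer and Vishkin [20] do, and applies a theorem of Boppana [6].

## 3 An Overview of the Method

Suppose that the waiting processes hold consecutive tickets. The lock has to find the smallest ticket that has not been abandoned. The answer need not be linearizable. It may lag behind while aborts are in progress, because each aborting process tries to hand over the lock when it finishes. This allows a concurrent van Emde Boas recursion. A counter tells a process whether it is the last to leave its cluster, and the process then updates either the cluster or the summary, but never both.

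Processes can abort and return indefinitely, so tickets run out. We divide time into epochs and copy the old waiters, in order, into a short list for each epoch. Arriving processes do the copying in small pieces, without waking the waiters.

For the lower bound, we let most waiters abort slowly. Between two updates of this slow group, a much smaller wave of processes aborts completely. So whatever the slow group writes is one wave out of date. Without fetch-and-add, the execution is computed by a shallow circuit, and such circuits are insensitive to most of their inputs. We deduce that the last wave usually cannot tell whether a given process is still waiting or has left. The lock must therefore wake many waiters. Repeating the construction makes some waiter pay many RMRs.

Section 4 defines the model. Sections 5 and 6 present and analyze the algorithm. Section 7 proves the lower bound and can be read independently of them.

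## 4 Model

There are $n\ge2$ deterministic asynchronous processes $1,\dots,n$. In a *step*, a process applies one instruction to one shared word. Besides read and write, we consider three instructions, each returning the previous value of the word. The instruction *swap*$(v)$ stores $v$, and *fetch-and-add*$(v)$ adds $v$. The instruction *compare-and-swap*$(u,v)$, or CAS, stores $v$ if the word holds $u$. Every step other than a read is an *update*. Logarithms are binary unless a base is given.

In the CC model, every update is an RMR. A read by $p$ is an RMR unless $p$ has accessed the word before and no other process has updated it since $p$'s last access. In the DSM model, each word belongs to one process, and accesses by other processes are RMRs.

An *attempt* calls `enter`, executes the critical section if `enter` returns true, and then calls `leave` in either case. The process may receive an *abort signal* at any time, and `enter` may return false only after a signal. The *RMR complexity* is the maximum number of RMRs in one attempt.

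An execution is *fair* if every process with an unfinished attempt keeps taking steps and no process stays in the critical section forever. An *abortable lock* satisfies the following conditions.

- *Mutual exclusion:* at most one process is in the critical section.
- *Wait-free abort and exit:* a signalled `enter` and every `leave` return within a finite number of the caller's steps.
- *Deadlock-freedom:* in a fair execution, if an attempt is in `enter` and is never signalled, then some attempt later enters the critical section.

The lock is *starvation-free* if, in a fair execution, every attempt that is never signalled enters. It is *FCFS* if `enter` starts with a bounded *doorway* with the following property. If attempt $a$ completes its doorway before attempt $b$ starts and both enter, then $a$ enters first.

The algorithm uses one *LL/SC object*. The operation LL returns its value. The operation SC$(v)$ stores $v$ and returns true if no SC has succeeded since the caller's last LL, and otherwise returns false. For $O(\log n)$-bit values, this object has a wait-free linearizable implementation with $O(1)$ steps per operation, from $O(n^2)$ words of $O(\log n)$ bits with read, write and CAS [4]. We treat it as atomic.

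## 5 Algorithm

We first describe a *survivor set* on the indices $0,\dots,m-1$, where $m$ is a power of two. It supports `remove(i)` and `first()`, which estimates the smallest index not removed. The call `remove(i)` tries to set a flag for $i$ by CAS. If it succeeds, it calls `delete(i)` on a root node of size $m$. The call `first()` is passed to the root.

A node of size $2^h\le w$ is a single word. There, `delete(i)` adds $2^i$ and `first()` returns the position of the lowest zero bit. A larger node has $2^{\lceil h/2\rceil}$ *cluster* nodes of size $s=2^{\lfloor h/2\rfloor}$, a counter for each cluster, a *summary* node of size $2^{\lceil h/2\rceil}$, and a word $F$. All words are initially zero.

**Algorithm 1.** A node of size greater than $w$.

```
first():  return F.read()

delete(i·s + j):                      // 0 ≤ j < s
    if counter[i].fetch-and-add(1) = s − 1:  summary.delete(i)
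    else:                                    cluster[i].delete(j)
    repeat twice:
        u ← F.read()
        k ← summary.first();  v ← k·s + cluster[k].first()
        if v > u:  F.CAS(u, v)
```

We now describe the lock. For the moment, we assume an unlimited supply of fresh names and memory. Lemma 8 removes this assumption.

Every attempt has a *name* $a$, which identifies its owner and a flag $a.go$ in the owner's memory. The word $W[p]$ holds the name of $p$'s attempt or $\bot$. The LL/SC object $L$ holds the name to which the lock is granted or $\bot$. All are initially $\bot$.

The remaining data is kept in *blocks* $B_e$. Let $m$ be the least power of two above $3n^2$. A block contains:

- a ticket counter $count$, an array $Tick[0..m-1]$ of names, and a survivor set $TickSet$ of size $m$;
- an array $Last[1..n]$ with the name and number of each process's latest ticket in the block;
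- an array $Seen[1..n]$ of values read from $W$;
- a list $Old$ of at most $n$ names, indexed from $0$, with its length $len$ and a survivor set $OldSet$ of size $m$;
- an array $Pos[1..n]$ with the position of each process's name in $Old$, or $\bot$.

In an *empty* block, the counter and the length are zero, the array entries are $\bot$, and the survivor sets are in their initial state. The word $Cur$ holds a *window* $(B_{e-3},\dots,B_e)$ of four block addresses. Initially $e=0$ and the four blocks are empty. The words $H[p]$ are needed only in Lemma 8.

**Algorithm 2.** The lock, as executed by process $p$. The doorway is Lines 1–6. The variables `a`, `B`, `t` and `ticketed` persist throughout the attempt.

```
enter():
 1  a ← a fresh name, with a.go = false
 2  W[p].write(a)
 3  X ← pin();  ticketed ← (X ≠ ⊥)
 4  if ticketed:
 5      B ← newest block of X;  t ← B.count.fetch-and-add(1)
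 6      B.Tick[t].write(a);  B.Last[p].write((a, t))
 7      chore(X, t)
 8  promote();  promote()
 9  wait until a.go = true or the abort signal arrives
10  return a.go

leave():
11  W[p].write(⊥)
12  if ticketed:  B.TickSet.remove(t)
13  X ← pin()
14  if X ≠ ⊥:  for each of the two newest blocks D of X:
                   if D.Pos[p] ≠ ⊥:  D.OldSet.remove(D.Pos[p])
15  promote()
16  if L.LL() = a:  L.SC(⊥)
17  promote();  promote()

promote():
18  if L.LL() = ⊥:
19      b ← oldest()
20      if L.SC(b) and b ≠ ⊥:  b.go.write(true)

oldest():
21  X ← pin();  if X = ⊥: return ⊥        // X = (B[e−3], …, B[e])
22  for g = e down to e − 3:  c[g] ← B[g].count.read()
23  for each list B[e−1].Old, B[e−3].Tick, …, B[e].Tick in this order,
            with respective lengths B[e−1].len, c[e−3], …, c[e]:
24      i ← first() of the survivor set of the list
25      if i < length of the list:
26          b ← entry i of the list
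27          if b ≠ ⊥ and W[owner(b)].read() = b and Cur.read() = X:
                return b
28          return ⊥
29  return ⊥

pin():
30  repeat four times:
31      X ← Cur.read();  record X in H[p]
32      if Cur.read() = X:  return X
33  return ⊥
```

The procedure `chore` prepares the next block. Let $X=(B_{e-3},\dots,B_e)$, and suppose that $t$ is the $k$-th ticket that $p$ has taken in $B_e$.

1. If $k\le n$, then $p$ reads $B_e.Old[k-1]$, $B_{e-2}.Last[k]$, $B_{e-1}.Last[k]$, $B_e.Seen[k]$ and finally $W[k]$, and remembers the values. If $B_e.Old[k-1]$ is a name $b$, then $p$ also *checks* it. It reads $W[owner(b)]$ and then $Cur$. If the first value is not $b$ and the second is $X$, it calls $B_e.OldSet.\mathtt{remove}(k-1)$.
2. If $n<k\le2n$, then $p$ writes $len$ and the $(k-n)$-th entries of $Seen$, $Old$ and $Pos$ in a private *spare* block, which is otherwise empty. Unused entries are set to $\bot$.
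3. If $k\ge2n$ and $t\ge n^2$, then $p$ applies CAS to $Cur$ to replace $X$ by $(B_{e-2},B_{e-1},B_e,\text{spare})$. If it succeeds, $p$ has *installed* $B_{e+1}$.

The values written in part 2 are computed locally. The new $Seen$ consists of the remembered values of $W[1],\dots,W[n]$. For the new $Old$, the process concatenates four lists that it has read:

1. $B_e.Old$;
2. the names in $B_{e-2}.Last$, in ticket order;
3. the names in $B_{e-1}.Last$, in ticket order;
4. the names in $B_e.Seen$.

It keeps only the first occurrence of each name, and only the names in the new $Seen$. In particular, it keeps at most one name per process.

## 6 Analysis

We start with the survivor set.

**Lemma 1.** *Consider a finite execution in which some index is never passed to `remove`, and let $\mu$ be the smallest such index. Every `first()` returns at most $\mu$. After all the `remove` calls have returned, it returns exactly $\mu$. A `first()` takes one step, a `remove` takes $O(\log(2+\log_w m))$ steps, and the set occupies $O(m)$ words.*

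*Proof.* The flags make the arguments of `delete` distinct. It therefore suffices to prove the claims about $\mu$ for `delete` on a node, which we do by induction on its size. They are clear for a single word.

For a larger node, write $\mu=i^*s+j^*$. Each cluster receives at most $s-1$ calls. The summary receives each index at most once and never receives $i^*$. Cluster $i^*$ never receives $j^*$. By induction, every iteration of the loop has $k\le i^*$, and if $k=i^*$ the cluster returns at most $j^*$. So $v\le\mu$, and $F\le\mu$ at all times.

Suppose that all calls return. If there are none, then $F=\mu=0$. Otherwise, let $\tau$ be the time at which the last recursive call returns. By then the summary has received every $i<i^*$, and cluster $i^*$ has received every $j<j^*$. So every iteration that starts after $\tau$ computes $v=\mu$.

The process whose recursive call returned at $\tau$ executes two such iterations. If either reads $\mu$ or has a successful CAS, we are done. Otherwise $F$ changes during both. Since $F$ only increases, a CAS that changes it during the second iteration belongs to an iteration that read $F$ after a change during the first. That iteration started after $\tau$, so it writes $\mu$.

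A `delete` makes one recursive call, which replaces $h$ by at most $\lceil h/2\rceil$, until $2^h\le w$. This gives the step bound. By induction, a node with $h\ge1$ occupies at most $3\cdot2^h-5$ words. ∎

We need some notation for the lock. An attempt is *announced* in Line 2, *withdrawn* in Line 11, and *pending* in between. Attempt $a$ *precedes* $b$ if $a$ completes its doorway before $b$ is announced. Let $\tau_e$ be the time at which $B_e$ is installed, with $\tau_e=0$ for $e\le0$. *Epoch* $e$ lasts from $\tau_e$ to $\tau_{e+1}$. We write $Old_e$ for $B_e.Old$, and similarly for the other fields.

Three facts follow directly from the code.

- A `pin` returns the window that is current at its last step. It returns $\bot$ only if at least four installations occur during the call.
- The installer of $B_{e+1}$ performs all its chores for $B_e$ in epoch $e$.
- The position of a name in $Tick$ or $Old$ is removed only after that attempt is withdrawn.

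**Lemma 2.** *At most $3n^2$ tickets are taken in each block.*

*Proof.* A process that takes its $2n$-th ticket numbered at least $n^2$ in a block then applies CAS to $Cur$. Afterwards the block is no longer the newest, so the process takes no more tickets in it. The total is at most $n^2+n\cdot2n$. ∎

Thus index $m-1$ is never removed, and Lemma 1 applies to every survivor set of the lock. Next we show that the $Old$ lists contain the old attempts in the right order.

**Lemma 3.** *The following hold for every block $B_e$.*

*(a) Every attempt in $Old_e$ was announced before $\tau_{e-1}$.*

*(b) An attempt pending at $\tau_e$ is in $Old_e$ if it was announced before $\tau_{e-2}$ or completed its doorway before $\tau_{e-1}$.*

*(c) If $a$ precedes $b$ and both are in $Old_e$, then $a$ is listed before $b$.*

*Proof.* We use induction on $e$. The statements are vacuous for $e\le0$. For $e\ge1$, the list is drawn from $Old_{e-1}$, $Last_{e-3}$, $Last_{e-2}$ and $Seen_{e-1}$, and is filtered by $Seen_e$.

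(a) For $Old_{e-1}$, use induction. An attempt with a ticket in $B_{e-3}$ or $B_{e-2}$ pinned its window before $\tau_{e-1}$, and was announced before that. The values in $Seen_{e-1}$ were read before $\tau_{e-1}$.

(b) The attempt is pending throughout epoch $e-1$, so it is in $Seen_e$. If it was announced before $\tau_{e-2}$, it is also in $Seen_{e-1}$. Otherwise it executed Lines 2–6 within epoch $e-2$. It then wrote its name to $Last_{e-2}$, where the name stays while the attempt is pending.

(c) By (a), $a$ completed its doorway before $\tau_{e-1}$. As $a$ is in $Seen_e$, it is pending at $\tau_{e-1}$. If $b$ is in $Old_{e-1}$, then (a) and (b) for $e-1$ put $a$ there too, and induction applies. If only $a$ is in $Old_{e-1}$, the claim is immediate.

Suppose that neither is. By (b) for $e-1$, $a$ was announced after $\tau_{e-3}$. So it has a ticket in $B_{e-3}$ or $B_{e-2}$. The installer of $B_e$ finds this ticket in $Last$, since its subsequent read of $W$ still returns $a$. Any ticket of $b$ is in a later block, or is a larger ticket in the same block. Since $Seen_{e-1}$ comes last in the concatenation, $a$ is listed first. ∎

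The next two lemmas show that `oldest` never skips a pending predecessor, and that it succeeds when the blocks are not being changed.

**Lemma 4.** *When `oldest` returns a name $b$, every attempt that precedes $b$ has been withdrawn.*

*Proof.* Suppose that $a$ precedes $b$ and is still pending. Let $B_e$ be the newest block of the pinned window. The read of $Cur$ in Line 27 occurs in epoch $e$.

If $a$ is in $Old_{e-1}$, then by Lemma 1 the search stops in that list, at or before $a$. This contradicts Lemma 3(c).

Otherwise, Lemma 3(a) and (b) show that $b$ is not in $Old_{e-1}$ either, and that $a$ was announced after $\tau_{e-3}$. The pin of $a$ therefore met at most three installations, so $a$ has a ticket $t_a$ in a block $B_g$ of the window. The name $b$ was found at a position $t_b<c[h]$ of some $Tick_h$. Since $a$ precedes $b$, we have $(g,t_a)<(h,t_b)$ lexicographically.

Attempt $a$ took its ticket before $b$ did, and $b$ took its ticket before $c[h]$ was read. Line 22 reads $c[g]$ no earlier than $c[h]$. Hence $t_a<c[g]$. By Lemma 1, the search stops at or before position $t_a$ of $Tick_g$, a contradiction. ∎

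**Lemma 5.** *Suppose that, throughout a call of `oldest`, some attempt is pending and no process is executing Lines 1–7 or 11–14. Then the call returns a name.*

*Proof.* The word $Cur$ does not change during the call. Let its newest block be $B_e$. All removals have finished, and every ticket has its name written. A pending attempt is in $Old_{e-1}$ if it was announced before $\tau_{e-3}$, and otherwise has a ticket in the window. By Lemma 1, the search therefore stops at a name $b$ whose position has not been removed. It remains to show that $b$ is pending.

For a $Tick$ list, this follows from Line 12. Suppose that $b$ was found in $Old_{e-1}$ and has been withdrawn. If it was withdrawn before $\tau_{e-1}$, the installer of $B_e$ checked it and removed its position. Otherwise, its pin in Line 13 returned a window with $B_{e-1}$ among the two newest blocks, and Line 14 removed its position. Both cases are contradictions. ∎

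**Lemma 6.** *A name $a$ is written to $L$ at most once, and only before $a$ finishes Line 15. It stays in $L$ until $a$ removes it in Line 16. The lock satisfies mutual exclusion and is FCFS.*

*Proof.* A process applies SC only after its LL returned $\bot$ or its own name. So once $L=a$, only Line 16 of $a$ can change $L$, and that SC succeeds.

Consider a `promote` that tries to write $a$. Its LL returned $\bot$ before $a$ was withdrawn, because Line 27 later found $a$ pending. Some SC succeeds between this LL and the end of $a$'s Line 15. Indeed, either the LL in Line 15 returns a name, or the SC in Line 15 succeeds, or another SC makes it fail. Hence no SC of $a$ succeeds after Line 15. This proves the first two statements.

An attempt $a$ in the critical section has seen $a.go$ set and has not reached Line 16. So $L=a$, which gives mutual exclusion. FCFS follows from Lemma 4, since a withdrawn attempt never enters afterwards. ∎

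**Lemma 7.** *The lock is starvation-free.*

*Proof.* Suppose that $a$ waits forever in a fair execution. By Lemma 4, no attempt announced after $a$'s doorway is written to $L$. So only finitely many names are written. Each of them has its flag set, so its attempt eventually executes Line 16. Thus $L=\bot$ from some time on.

After that time, any two consecutive `promote` calls of a process span the whole LL-to-SC interval of some successful `promote`. This is clear if one of the two succeeds. If both fail, an SC succeeds during each, and the LL of the later SC follows the earlier SC. It now suffices to find such a pair of calls during which `oldest` cannot return $\bot$.

*Case 1: there are finitely many attempts.* Consider the last step taken by any process in Lines 1–7 or 11–16. From then on $L=\bot$, since a name in $L$ would never be removed. The process that took this step next calls `promote` twice, and Lemma 5 applies.

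*Case 2: there are infinitely many attempts.* Every attempt takes a ticket or overlaps an installation, so by Lemma 2 there are infinitely many epochs. By Lemma 3(b), $a$ is in $Old_e$ for all large $e$. The part of $Old_{e+1}$ up to $a$ is then a sublist of the corresponding part of $Old_e$. So the first entry is eventually a fixed name $a^*$. This attempt is in every late $Seen$, so it is pending forever.

By Lemma 1, every `oldest` that runs within one late epoch returns $a^*$. The installer of $B_{e+1}$ takes at least $2n\ge4$ tickets in $B_e$. The second of these attempts lies within epoch $e$, and its Line 8 is the required pair. ∎

**Lemma 8.** *Names and blocks can be reused so that the lock occupies $O(n^4)$ words and all names and addresses have $O(\log n)$ bits. This adds $O(1)$ steps to an attempt.*

*Proof.* The word $H[p]$ has three fields: the window recorded in Line 31, the block of $p$'s latest ticket, and the name most recently obtained in Line 19. The second field is written in Line 5, and the third before the SC in Line 20. Thus, from a successful pin until its last use of a pinned block, $p$ keeps that block in $H[p]$ continuously. This includes the comparison by which `chore` recognizes the block of $p$'s previous ticket.

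*Blocks.* Each process owns $5n+5$ pairs of twin blocks, initially empty. The four initial blocks are separate and are not reused. A block has $O(n^2)$ words, which we divide into $n^2$ portions of constant size. In Line 7, the holder of a ticket $t<n^2$ resets portion $t$ of the twin of its block, if there is one.

In chore $k\le n$, process $p$ also reads $H[k]$. After chore $n$, it selects one of its pairs that is mentioned neither in $X$ nor in these $n$ values. At most $5n+4$ pairs are excluded. If neither twin has ever been installed, $p$ uses a fixed one as its spare. Otherwise, let $D$ be the twin installed most recently, and let the other be the spare.

Since $D$ is not in $X$, it left $Cur$ before these chores began. A process still using $D$ would have kept it in $H$ during all $n$ reads. So nobody uses $D$, and nobody can pin it until it is installed again. It is therefore safe to reset $D$ once the spare is installed.

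Moreover, the successor of $D$ was installed with a ticket of at least $n^2$. So all smaller tickets of $D$ were taken, and their holders have finished resetting the spare. The spare is thus empty, except for fields written in $p$'s own unsuccessful preparations, which $p$ now overwrites in full.

A pin still returns the window current at its last step. While that window is in use, none of its blocks is installed again. So later comparisons with $Cur$ behave as they do with fresh blocks.

*Names.* Let $M=12n^2+2$. Each process owns $M+n+1$ names. At the start of each attempt it reads one word of $H$, in cyclic order. It picks a name that was neither used in its previous $M$ attempts nor seen in its last $n$ such reads, and resets the flag.

A process that has yet to set this flag for an earlier attempt published the name before that attempt ended, by Lemma 6. It keeps the name in $H$ until it sets the flag. The last $n$ reads would have found the name, so there is no such process.

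It remains to check comparisons of names. Line 16 is unaffected, since $L$ holds only names of attempts in progress. Every other comparison is made under a pinned window, say of epoch $e$. It has an effect only if a later read or CAS finds $Cur$ unchanged. In that case, all the compared names belong to attempts that overlap epochs $e-3,\dots,e$.

An attempt contained in these epochs takes a ticket in one of their four blocks. By Lemma 2, at most $M$ attempts of a process overlap them. These attempts are consecutive, so their names are distinct. Hence every comparison that has an effect has the same outcome as with fresh names.

There are $O(n^2)$ blocks and $O(n^3)$ names, which gives the space bound. ∎

**Theorem 9.** *There is a constant $c$ such that, for $w\ge c\log n$, Algorithm 2 is a starvation-free FCFS abortable lock using $O(n^4)$ words of $w$ bits with read, write, CAS and fetch-and-add. Its RMR complexity is $O(\log(2+\log_w n))$ in both the CC and DSM models. The same bound holds for the number of steps needed to abort or exit.*

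*Proof.* Correctness and the space bound follow from Lemmas 6–8. Outside Line 9, an attempt performs at most four removals and $O(1)$ other steps, so Lemma 1 gives the step bound. Line 9 reads a flag in the process's own memory. By Lemma 6, the flag is set at most once during the attempt. So Line 9 costs no RMRs in the DSM model and $O(1)$ in the CC model. ∎

## 7 Lower Bound

Fix an abortable lock that uses read, write, swap and CAS and has RMR complexity at most $T$ in the CC model, where $T\ge2$. We regard a write as a swap whose response is ignored. Each process will make a single attempt. It therefore performs at most $T$ updates and accesses at most $T$ distinct words.

A reachable configuration is *calm* if one process, the *holder*, is in the critical section and every other process has finished or is a *waiter*. A waiter is an unsignalled process in `enter` that incurs no RMR when run alone. In that solo run, a waiter $x$ can neither enter nor abort, so it reads cached words forever. Let $V_x$ be the set of these words.

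An execution from the calm configuration *disturbs* $x$ if it updates a word of $V_x$ while $x$ takes no step and receives no signal. Our aim is to disturb many waiters at once. Fix a calm configuration $C$ with $m$ waiters.

We schedule groups of processes in phases. In a *read phase*, each member runs until it is about to perform an update or has finished. It passes through the critical section without delay. The members will be signalled or exiting, so the phase terminates.

In an *update phase*, each unfinished member performs its next update. We handle the words in a fixed order. On a word whose value is $v$ at the start of the phase, the updates are applied in three classes, each ordered by process identifier:

1. the CAS steps that would leave $v$ unchanged;
2. the other CAS steps, of which exactly the first changes the word;
3. the swaps.

An *assignment* gives each waiter a *level* in $\{0,\dots,T,\infty\}$. The waiters of level $0$ form the *slow group*. For $1\le t\le T$, those of level $t$ form *wave* $t$. The holder also belongs to wave $T$. Waiters of level $\infty$ take no steps.

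The execution of an assignment starts from $C$. The slow group is signalled and performs a read phase. Then, for $t=1,\dots,T$:

- Wave $t$ is signalled. It performs a read phase and then $T$ update phases, each followed by a read phase. We call the start and end of this part $s_t$ and $f_t$.
- The slow group performs one update phase and one read phase.

At the end, every process has finished except those of level $\infty$. There are $O(T^2)$ phases. Note that the updates of the slow group just after $f_t$ are already determined at $s_t$.

We choose the levels at random, with a parameter $\varepsilon=2^{-\beta}$ fixed later. Each waiter gets $T$ strings of $\beta$ independent fair bits. Its level is the number of leading strings that consist only of ones. So the level is $T$ with probability $\varepsilon^T$, and is $t<T$ with probability $\varepsilon^t(1-\varepsilon)$. A waiter of level $t\ge1$ is moved to level $t-1$ by flipping the first bit of its $t$-th string.

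The *history* of a process consists of its identifier, its level, and its steps and responses in each phase so far.

**Lemma 10.** *There is a number $Q\ge\max(n,2^{T+1})$, independent of $C$ and $\beta$, that bounds the number of histories at each phase boundary, the number of accessed words, and the number of values of each word, counted over all assignments of finite levels. We can take $\log\log Q=O(\log(wT))$ for words of $w\ge\log n$ bits, and $\log\log Q=O(T^2\log T+\log\log n)$ for arbitrary words.*

*Proof.* Initially there are at most $n(T+1)$ histories. In one phase, the extension of a history is determined by at most $T$ values, because memory does not change during a read phase. With $w$-bit words, there are thus at most $n2^{O(wT^2)}$ histories, since a process takes part in $O(T)$ phases.

In general, suppose that there are at most $N\ge T$ histories before a phase. Each determines at most $T$ past or imminent updates. Up to the end of the phase, a word therefore has at most $1+TN$ possible values. So there are at most $N(1+TN)^T=N^{O(T)}$ histories after the phase. After $O(T^2)$ phases, $\log N\le T^{O(T^2)}\log n$.

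In both cases, each history mentions at most $T$ words. ∎

For $1\le t<T$ and a process $p$ of wave $t+1$, let $g_{p,t}$ be the list of words that $p$ accesses in its wave, together with their values at $s_t$ and at $f_t$.

The *average sensitivity* of a function is the expected number of bits of a uniformly random input whose flip changes its value. Boppana [6] proved that a Boolean function computed by an unbounded fan-in AND/OR/NOT circuit of size $S$ and depth $d$ has average sensitivity at most $(c\log S)^{d}$, for an absolute constant $c$.

**Lemma 11.** *If $p$ is a waiter, fix its bits so that it is in wave $t+1$. If $p$ is the holder, let $t=T-1$. As a function of the remaining bits, $g_{p,t}$ has average sensitivity at most $(\log Q)^{O(T^2)}$.*

*Proof.* We build a circuit with a gate for each statement "process $q$ has history $h$" and "word $z$ has value $v$" at each phase boundary. The levels are computed in constant depth with $O(nT)$ gates, whatever $\beta$ is.

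After a read phase, a member has a given history exactly when it had the corresponding previous history and the words it reads hold the recorded values. This is one AND gate.

For an update phase, fix a word $z$ and its previous value $v$. The statement that $q$ is about to update $z$ in a given class is an OR of history gates. ANDs of these statements and their negations express that a class is empty, that $q$ is first or last in a class, and that $q$ and $q'$ are consecutive in a class. Every response, and the new value of $z$, is either $v$ or the value stored by a process identified in this way. That value is determined by the process's history. So the phase needs constant depth and $Q^{O(1)}$ gates.

The whole circuit has depth $O(T^2)$ and size $Q^{O(1)}$. By numbering the possible words and values, we encode $g_{p,t}$ in $O(T\log Q)$ bits. Each is computed in constant additional depth from the final history of $p$ and the value gates at $s_t$ and $f_t$. We apply Boppana's theorem to each bit and add the bounds. ∎

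The next lemma shows that the updates of the last wave can be reproduced by few processes.

**Lemma 12.** *For any assignment in which wave $T$ has $k$ members, there is an execution from $C$ that performs all the updates of that wave and in which at most $kT^{O(T^2)}$ processes are signalled or take steps.*

*Proof.* Consider the execution of the assignment. The *source* of a step is the last earlier swap or value-changing CAS on the same word, if there is one. An update *needs* the earlier updates of its process and the sources of all earlier steps of its process. A CAS also needs its own source. So an update needs at most $(T+1)^2$ others.

All of these lie in earlier update phases, with one exception. A CAS of class 2 may need the first CAS of that class, which itself needs only earlier phases. There are $T^2+T$ update phases, so a chain of needs has length at most $2(T^2+T)$. Let $U$ be the closure of the updates of wave $T$ under needs. Then $|U|\le kT^{O(T^2)}$.

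For each process with an update in $U$, keep its signal and its steps up to its last such update. Erase everything else. Every kept update is in $U$. We claim that each kept step is issued as before and gets the same response, except possibly for the response of a swap that is the last kept step of its process.

We use induction along the execution. A step is issued as before because the earlier steps of its process got the same responses. Unless it is such a final swap, its source, if any, is kept. The source stores the same value as before: a swap stores its argument, and a CAS gets the same response by induction. Kept steps on this word between the source and the given step are reads or CAS steps that, again by induction, change nothing. If there is no source, the word likewise still has its value from $C$. So the response is the same. ∎

Let $K=(\log Q)^{O(T^2)}$ be at least the bound in Lemma 11 and at least the factor $T^{O(T^2)}$ in Lemma 12. It does not depend on $\beta$, so we can now choose $\beta$ such that
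$$\frac1{32KT}<\varepsilon\le\frac1{16KT}.$$

Fix a waiter $x$ and the levels of all other waiters. Let $E_j$ be the execution in which $x$ has level $j$. For $1\le t<T$, we say that $x$ is *noticed at $t$* if, for some $p$ in wave $t+1$, the value of $g_{p,t}$ differs between $E_t$ and $E_{t-1}$. This event depends only on the levels of the other waiters.

**Lemma 13.** *If $x$ is not noticed at any $t$, then wave $T$ takes the same steps in $E_{T-1}$ and $E_\infty$.*

*Proof.* We show by induction that wave $t$ takes the same steps, with the same responses, in $E_{t-1}$ and $E_\infty$. It has the same members in both. The claim holds for $t=1$ because there is no update before $s_1$.

Assume it for some $t<T$, and let $z$ be a word accessed by wave $t+1$ in $E_t$. Since $x$ is not noticed at $t$, the executions $E_t$ and $E_{t-1}$ agree on $z$ at $s_t$ and at $f_t$. The executions $E_t$ and $E_\infty$ are identical up to $s_t$. So all three agree on $z$ at $s_t$. By the induction hypothesis, $E_{t-1}$ and $E_\infty$ then agree on $z$ at $f_t$, and hence all three do.

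The next updates of the slow group are determined at $s_t$, so they are the same in $E_t$ and $E_\infty$. Their effect on $z$ depends only on these updates and the value of $z$. Thus $E_t$ and $E_\infty$ agree at $s_{t+1}$ on every word that wave $t+1$ accesses in $E_t$. The members of that wave have not moved since $C$. It follows, phase by phase, that the wave takes the same steps in both. ∎

**Lemma 14.** *If $m\ge\varepsilon^{-T}$, then some finite execution from $C$ disturbs at least $\varepsilon^Tm/4$ waiters.*

*Proof.* The expected size of wave $t+1$, including the holder if $t+1=T$, is at most $2\varepsilon^{t+1}m$. A waiter of level $t$ that is noticed at $t$ has a bit whose flip changes some $g_{p,t}$. By Lemma 11,
$$\sum_x\Pr[x\text{ has level }t\text{ and is noticed at }t]\le2K\varepsilon^{t+1}m .$$
The two events in each term are independent, and the first has probability at least $\varepsilon^t/2$. Summing over $t$ gives
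$$\sum_x\Pr[x\text{ is noticed at some }t]\le4KT\varepsilon m\le m/4 .$$

We define two more events that depend only on the levels of the waiters other than $x$.

- $A_x$: in $E_\infty$, a process outside wave $T$ updates a word of $V_x$.
- $B_x$: in $E_{T-1}$, a member of wave $T$ updates a word of $V_x$.

Some word of $V_x$ is updated in $E_\infty$. Otherwise, $x$ would repeat its infinite solo run after everyone else has finished, contradicting deadlock-freedom. By Lemma 13, if $x$ is never noticed, then $A_x$ or $B_x$ holds. So one of the following cases applies.

*Case 1: $\sum_x\Pr[A_x]\ge m/4$.* By independence, some assignment has at least $\varepsilon^Tm/4$ waiters $x$ of level $T$ for which $A_x$ holds. Run this assignment up to $s_T$, skip wave $T$, and perform the last update phase of the slow group. For each such $x$, this execution is identical to its $E_\infty$ up to $s_T$, and the slow group then issues the same updates. So $x$ is disturbed.

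*Case 2: $\sum_x\Pr[B_x]\ge m/2$.* Let $Z$ be the set of waiters $x$ of level $T-1$ for which $B_x$ holds, and let $k$ be the size of wave $T$. By independence, $\mathbb E|Z|\ge\varepsilon^{T-1}m/4$. Hence
$$\mathbb E\big[\,|Z|-Kk\,\big]\ge\varepsilon^{T-1}m\left(\tfrac14-2K\varepsilon\right)\ge\varepsilon^Tm/4 .$$
Take an assignment that attains at least this expectation. Its wave $T$ updates a word of $V_x$ for every $x\in Z$. The execution given by Lemma 12 performs all these updates and involves at most $Kk$ processes. It disturbs every member of $Z$ that it does not involve. ∎

**Theorem 15.** *Every deterministic abortable lock using read, write, swap and CAS on words of $w\ge\log n$ bits has RMR complexity $\Omega((\log_w n)^{1/4})$ in the CC model. With words of unbounded size, its RMR complexity is $\Omega((\log n/\log\log n)^{1/6})$. Both bounds hold with unlimited memory and a single attempt per process.*

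*Proof.* Suppose that the processes of a nonempty set $Y$ are unsignalled and in `enter`, and that all others have finished. We can reach a calm configuration with $|Y|-1$ waiters as follows. Run $Y$ fairly until one member enters, and keep it in the critical section. While another member would incur an RMR when run alone, run it until it does. This stops because each process incurs at most $T$ RMRs. In particular, there is a calm configuration with $n-1$ waiters.

Now take a calm configuration with $m\ge8\varepsilon^{-T}$ waiters. Apply Lemma 14, and let $Y$ be the set of disturbed waiters. Signal all other unfinished processes and let them finish. Then reach a calm configuration as above. It has at least $\varepsilon^Tm/4-1\ge\varepsilon^Tm/8$ waiters.

Each of these waiters has incurred a new RMR. Until it does so, it follows its old solo run, and that run leads to a word of $V_x$ whose cached copy is no longer valid.

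If $n-1\ge(8\varepsilon^{-T})^{T+1}$, we can repeat this $T+1$ times and obtain a waiter with more than $T$ RMRs. Therefore
$$\log n=O\big(T^2\log(1/\varepsilon)\big)=O\big(T^4\log\log Q\big).$$
We may assume $T\le\log n$, as otherwise both bounds hold. Lemma 10 then gives $\log n=O(T^4\log w)$ for $w$-bit words and $\log n=O(T^6\log\log n)$ in general. ∎

## 8 Conclusion

The instructions that give queue locks their constant cost cannot give a deterministic abortable lock constant worst-case cost. With logarithmic word size in the CC model, swap and compare-and-swap require $(\log n)^{\Omega(1)}$ RMRs, while fetch-and-add and compare-and-swap need only $O(\log\log n)$.

We have not shown either bound to be tight. For swap, the best upper bound remains $O(\log n)$. For fetch-and-add, constant cost is not ruled out. Lemma 11 fails there, because a counter is sensitive to every process that increments it. The lower bound also does not cover the DSM model, where a process can read many words written by others at no cost.

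Our lock uses more space than earlier abortable locks. Unlike the locks of [3, 13], it does not become cheaper when few processes abort or compete. It would be useful to obtain the same worst-case bound with near-linear space and constant cost in the absence of aborts.
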